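\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Brouwer degree as a superposition of bumps]{The Brouwer degree as a superposition of bumps:\\ a one-page proof of the De Lellis--Inauen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Inauen proved that the Brouwer degree of a H\"older map on a domain with fractal boundary lies in a fractional Sobolev space. We write the degree, by an exact pointwise formula, as an integral of translates and dilates of finitely many fixed test functions. Their theorem then follows, for all exponents at once, from Minkowski's inequality. The formula also gives Z\"ust's anisotropic integrability theorem and estimates at the critical exponents.
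\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a nonempty bounded open set. A map $v\in C^{0,\alpha}(\Omega,\R^n)$ extends to $\overline\Omega$ with the same H\"older seminorm $[v]_\alpha$, and its Brouwer degree $\deg(v,\Omega,y)$ is defined for $y\notin v(\partial\Omega)$. For $1\le p<\infty$ and $0<\beta<1$ put
\[
[f]_{0,p}=\|f\|_{L^p(\R^n)},\qquad
[f]_{\beta,p}=\Big(\int_{\R^n}\int_{\R^n}\frac{|f(y)-f(y')|^p}{|y-y'|^{n+\beta p}}\,dy\,dy'\Big)^{1/p}.
\]

\begin{theorem}[De Lellis--Inauen {\cite[Theorem 1.1]{DI}}]\label{t:main}
Let $\partial\Omega$ have (upper) box dimension $d\in[n-1,n)$, and let $v\in C^{0,\alpha}(\Omega,\R^n)$ with $d/n<\alpha\le1$. Then $v(\partial\Omega)$ is a null set, and
\[
[\deg(v,\Omega,\cdot)]_{\beta,p}\le C(\Omega,n,\alpha,\beta,p)\,[v]_\alpha^{\frac np-\beta}
\qquad\text{whenever } p\ge1,\quad 0\le\beta<\frac np-\frac d\alpha .
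\]
\end{theorem}

In this range $\beta<n-d\le1$. If $(\beta,p)$ is admissible then so is $(0,p)$, so the degree belongs to $W^{\beta,p}(\R^n)$.

\subsection*{Previous proofs}
Olbermann \cite{O} proved that the degree is in $L^p$ for $p<n\alpha/d$. He used real interpolation, the Whitney decomposition and elliptic estimates.

De Lellis and Inauen \cite{DI} first prove an $L^1$ bound for maps whose components have different H\"older exponents. They apply it to auxiliary maps to bound $\int\deg\cdot\operatorname{div}\psi$ by a H\"older norm of $\psi$. They then solve $\operatorname{div}\psi=\varphi$ with estimates, argue by duality in Bessel potential spaces, and finish with embeddings of Triebel--Lizorkin spaces. They also show that for a ball the range of exponents is sharp, up to the endpoints.

Two later approaches go through currents. Z\"ust \cite[Theorem 1.3]{Z} uses his theory of fractal currents to show that the degree has bounded fractional variation, and to prove an anisotropic $L^p$ bound conjectured in \cite{DI}. Bouafia \cite[Proposition 8.3]{B} recovers Theorem \ref{t:main} and extends it to domains of finite fractional perimeter. He identifies top-dimensional fractional currents with fractional Sobolev functions, proves a compactness theorem for fractional currents, and constructs their push-forward under H\"older maps. He then identifies the push-forward of $\Omega$ with the degree and applies the fractional Sobolev embedding. Both theories have a much wider scope than this note.

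\subsection*{What is new}
Our proof rests on one observation. Let $w$ be an extension of $v|_{\partial\Omega}$ and let $r=[v]_\alpha\dist(\cdot,\partial\Omega)^\alpha$. Dividing $w-y$ by the positive function $r$ does not change its degree, so we may \emph{apply the classical integral formula for the degree to $(w-y)/r$}. Since $r$ vanishes at the boundary, a single test function then serves for all $y$, however close $y$ is to $v(\partial\Omega)$. The result is identity \eqref{e:bumps} below: each $x\in\Omega$ contributes to the degree a smooth bump with centre $w(x)$, radius $r(x)$ and height at most $C\dist(x,\partial\Omega)^{-n}$. It remains to add up the norms of the bumps.

To my knowledge this identity and the resulting proof are new. The proof uses no duality, interpolation, elliptic estimates, embedding theorems, currents, Whitney decomposition or partition of unity. The cases $\beta=0$ and $p=1$ need no separate treatment.

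Two ingredients come from the $L^1$ estimate in \cite{DI}: an extension whose gradient grows like $\dist(\cdot,\partial\Omega)^{\alpha-1}$, and the integrability of powers of the distance. Both are proved below in a few lines, the first by means of McShane's formula \cite{M}.

\subsection*{Standard facts used}
We use the homotopy invariance of the degree (in particular, the degree depends only on boundary values), excision, and the integral formula; see \cite[Chapters 1--2]{FG}. To state the last of these, fix $\rho\in C_c^\infty(B_1(0))$ with $\int\rho=1$. If $U\subset\R^n$ is bounded and open, $F$ is a locally Lipschitz map from a neighbourhood of $\overline U$ to $\R^n$, and $|F|>1$ on $\partial U$, then
\begin{equation}\label{e:heinz}
\deg(F,U,0)=\int_U\rho(F(x))\det DF(x)\,dx .
\end{equation}
For smooth $F$ this is the analytic definition of the degree, which goes back to Heinz \cite{H}. It passes to Lipschitz $F$ by mollification, since on $\overline U$ the mollified maps converge uniformly and their derivatives converge boundedly almost everywhere.

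The seminorm $[\,\cdot\,]_{\beta,p}$ is finite on $C_c^\infty(\R^n)$, and a change of variables gives
\begin{equation}\label{e:scale}
\Big[f\Big(\frac{c-\cdot}{r}\Big)\Big]_{\beta,p}=r^{\frac np-\beta}\,[f]_{\beta,p}
\qquad(c\in\R^n,\ r>0).
\end{equation}
It is the $L^p$ norm of an expression linear in $f$, so it obeys Minkowski's integral inequality.

\section{Proof of Theorem \ref{t:main}}

Put $L=[v]_\alpha$, $\delta(x)=\dist(x,\partial\Omega)$ and $\sigma=\alpha(\frac np-\beta)$, so that $d<\sigma\le n\alpha$. We may assume $L>0$, since otherwise $v$ is constant and its degree vanishes almost everywhere.

\medskip
\noindent\textbf{Step 1. The box dimension.}
Fix $s\in(d,\sigma)$. For $0<t\le\diam\Omega$ we can cover $\partial\Omega$ by at most $Ct^{-s}$ balls of radius $t$. Hence
\[
|v(\partial\Omega)|\le CL^nt^{n\alpha-s},\qquad |\{\delta\le t\}|\le Ct^{n-s}.
\]
Letting $t\to0$ shows that $v(\partial\Omega)$ is null. The integral of $\delta^{\sigma-n}$ over the layer $\{t/2<\delta\le t\}$ is at most $Ct^{\sigma-s}$. Summing over $t=2^{-k}\diam\Omega$, $k\ge0$, gives $\int_\Omega\delta^{\sigma-n}\,dx<\infty$.

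\medskip
\noindent\textbf{Step 2. The extension.}
For $x\in\overline\Omega$ and $i=1,\dots,n$ let
\[
w^i(x)=\min_{a\in\partial\Omega}\big(v^i(a)+L|x-a|^\alpha\big),\qquad
r(x)=\min_{a\in\partial\Omega}L|x-a|^\alpha=L\delta(x)^\alpha .
\]
These functions are continuous, and on $\partial\Omega$ we have $w=v$ and $r=0$. On a ball $B_\varepsilon(x)$ with $\varepsilon<\delta(x)$, all the functions being minimised are Lipschitz with constant $L(\delta(x)-\varepsilon)^{\alpha-1}$, and hence so are the minima. Thus $w$ and $r$ are locally Lipschitz in $\Omega$, and
\begin{equation}\label{e:grad}
|\nabla w^i|,\ |\nabla r|\ \le\ L\delta^{\alpha-1}=r/\delta\qquad\text{a.e.\ in }\Omega .
\end{equation}

\medskip
\noindent\textbf{Step 3. The formula.}
Fix $y\notin v(\partial\Omega)$ and put
\[
F(x)=\frac{w(x)-y}{r(x)},\qquad U=\{x\in\Omega:|F(x)|<2\}.
\]
On $\partial\Omega$ we have $w\ne y$ and $r=0$, so $|F(x)|\to\infty$ as $x\to\partial\Omega$. Therefore $\overline U\subset\Omega$ and $|F|=2$ on $\partial U$. Moreover $U$ contains all zeros of $w-y$, and $\rho(F)=0$ on $\Omega\setminus U$. Consequently
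\[
\deg(v,\Omega,y)=\deg(w-y,\Omega,0)=\deg(w-y,U,0)=\deg(F,U,0)=\int_\Omega\rho(F)\det DF\,dx .
\]
Here we used, in order, the equality $w=v$ on $\partial\Omega$, excision, the homotopy $(1-\theta+\theta/r)(w-y)$ with $0\le\theta\le1$, and \eqref{e:heinz}.

The $i$th row of $DF$ is $\nabla w^i/r-F^i\,\nabla r/r$. Since the determinant is linear in each row,
\[
\det DF=\sum_{S\subset\{1,\dots,n\}}c_S\prod_{i\in S}F^i ,
\]
where $c_S(x)$ is the determinant whose $i$th row is $-\nabla r/r$ for $i\in S$ and $\nabla w^i/r$ for $i\notin S$. These rows do not depend on $y$, and by \eqref{e:grad} they have length at most $1/\delta$. With the fixed test functions $\rho_S(z)=\rho(z)\prod_{i\in S}z^i$, we obtain for every $y\notin v(\partial\Omega)$
\begin{equation}\label{e:bumps}
\boxed{\ \deg(v,\Omega,y)=\sum_S\int_\Omega c_S(x)\,\rho_S\Big(\frac{w(x)-y}{r(x)}\Big)\,dx,
\qquad |c_S|\le\delta^{-n}.\ }
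\end{equation}
Each integral converges absolutely, as its integrand vanishes outside the compact set $\overline U\subset\Omega$.

\medskip
\noindent\textbf{Step 4. Minkowski's inequality.}
By Step 1, \eqref{e:bumps} holds for almost every $y$. Minkowski's inequality and \eqref{e:scale} give
\[
[\deg(v,\Omega,\cdot)]_{\beta,p}
\le\sum_S[\rho_S]_{\beta,p}\int_\Omega\delta^{-n}r^{\frac np-\beta}\,dx
=C(n,\beta,p)\,L^{\frac np-\beta}\int_\Omega\delta^{\sigma-n}\,dx .
\]
The last integral does not depend on $v$, and it is finite by Step 1. \qed

\section{Two by-products}

The proof of Theorem \ref{t:main} is complete. This section records two further uses of the formula. The first is the conjecture of \cite{DI} that was proved by Z\"ust.

\begin{theorem}[Z\"ust {\cite[Theorem 1.3]{Z}}]
Let $\Omega$ and $d$ be as in Theorem \ref{t:main}. Let $v^i\in C^{0,\alpha_i}(\Omega)$ with $0<\alpha_i\le1$, and put $\tau=\alpha_1+\dots+\alpha_n$. If $p\ge1$ and $\tau/p>d$, then
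\[
\|\deg(v,\Omega,\cdot)\|_{L^p}\le C(\Omega,n,\tau,p)\prod_{i=1}^n[v^i]_{\alpha_i}^{1/p}.
\]
\end{theorem}

\begin{proof}
Let $L_i=[v^i]_{\alpha_i}$. We may assume that every $L_i>0$, since otherwise $v(\overline\Omega)$ lies in a hyperplane. In Step 1 take $\sigma=\tau/p$. The image of each ball now lies in a box of volume $Ct^\tau\prod_iL_i$, so $v(\partial\Omega)$ is again null. In Step 2 define $w^i$ using $L_i$ and $\alpha_i$, and put $r_i=L_i\delta^{\alpha_i}$. Then $|\nabla w^i|,|\nabla r_i|\le r_i/\delta$.

In Step 3 take $F^i=(w^i-y^i)/r_i$, and use $r_i$ in the $i$th component of the homotopy and the $i$th row of $c_S$. This gives \eqref{e:bumps} with $\rho_S$ evaluated at the new $F(x)$. As a function of $y$, this bump has $L^p$ norm $\|\rho_S\|_{L^p}\prod_ir_i(x)^{1/p}$. Hence
\[
\|\deg(v,\Omega,\cdot)\|_{L^p}\le C(n,p)\prod_iL_i^{1/p}\int_\Omega\delta^{\tau/p-n}\,dx ,
\]
and the integral is finite by Step 1.
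\end{proof}

The second concerns the critical line $\beta=\frac np-\frac d\alpha$, which Theorem \ref{t:main} excludes. I have not seen these estimates stated elsewhere. The covering hypothesis holds, for example, for bounded Lipschitz domains with $d=n-1$.

\begin{theorem}
Let $n\ge2$ and $n-1\le d<n$. Suppose that for every $0<t\le\diam\Omega$ the set $\partial\Omega$ can be covered by at most $Mt^{-d}$ balls of radius $t$. Let $v\in C^{0,\alpha}(\Omega,\R^n)$ with $d/n<\alpha\le1$, and put $L=[v]_\alpha$ and $u=\deg(v,\Omega,\cdot)$.
\begin{enumerate}
\item[(a)] If $p\ge1$ and $\beta=\frac np-\frac d\alpha$ lies in $(0,1)$, then for all $h\in\R^n$
\[
\|u(\cdot+h)-u\|_{L^p}\le C(n,d,\alpha,p)\,ML^{d/\alpha}|h|^\beta .
\]
\item[(b)] For all $\lambda>0$ we have $|\{|u|>\lambda\}|\le C(n,d,\alpha)\,L^n(M/\lambda)^{n\alpha/d}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $L>0$ and $h\neq0$. As in Step 1, $v(\partial\Omega)$ is null, so \eqref{e:bumps} holds almost everywhere. Also $|\{x\in\Omega:\delta(x)\le t\}|\le CMt^{n-d}$ for $t\le\diam\Omega$, and hence for all $t>0$. Summing over dyadic layers in $\Omega$ gives
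\begin{equation}\label{e:layers}
\int_{\{\delta\le t\}}\delta^{\sigma-n}\le CMt^{\sigma-d}\quad(\sigma>d),\qquad
\int_{\{\delta>t\}}\delta^{\sigma-n}\le CMt^{\sigma-d}\quad(\sigma<d).
\end{equation}

(a) We have $\|\rho_S(\cdot+k)-\rho_S\|_{L^p}\le C\min(1,|k|)$ for $k\in\R^n$. Define $t$ by $Lt^\alpha=|h|$. By \eqref{e:bumps} and Minkowski's inequality,
\begin{align*}
\|u(\cdot+h)-u\|_{L^p}&\le C\int_\Omega\delta^{-n}r^{n/p}\min(1,|h|/r)\,dx\\
&=CL^{n/p}\Big(\int_{\{\delta\le t\}}\delta^{d+\alpha\beta-n}
+t^\alpha\int_{\{\delta>t\}}\delta^{d-\alpha(1-\beta)-n}\Big).
\end{align*}
By \eqref{e:layers} this is at most $CML^{n/p}t^{\alpha\beta}=CML^{d/\alpha}|h|^\beta$.

(b) Write $u=u_1+u_2$, where $u_1$ and $u_2$ are the contributions of $\{\delta\le t\}$ and $\{\delta>t\}$ to \eqref{e:bumps}. By \eqref{e:layers} with $\sigma=n\alpha$ and with $\sigma=0$,
\[
\|u_1\|_{L^1}\le CML^nt^{n\alpha-d},\qquad \|u_2\|_{L^\infty}\le C_0Mt^{-d}.
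\]
Choose $t$ so that $C_0Mt^{-d}=\lambda/2$. Chebyshev's inequality then gives
\[
|\{|u|>\lambda\}|\le\frac2\lambda\|u_1\|_{L^1}\le CL^nt^{n\alpha}\le CL^n(M/\lambda)^{n\alpha/d}.\qedhere
\]
\end{proof}

\end{document}
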